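\documentclass[12pt]{article}

\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Ent}{\mathbb{Z}}
\newcommand{\qed}{\hfill $\Box$ \par \bigskip}
\def\id{{\rm id}}
\def\pf{\noindent {\bf Proof:} }
\def\sym{Sym_{M,n,r}(k)}

\begin{document}

\title{Clifford modules and the Brauer group of $E(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Carnovale and Cuadra on the
Brauer groups $BM(k,E(n),R)$, over any field $k$ of characteristic
not $2$. It covers the split exact sequence for an arbitrary
quasi-triangular structure $R$, with its possibly nonabelian kernel,
and the decomposition $BW(k)\times Sym_n(k)$ for triangular $R$. The
classes in the kernel are represented by endomorphism algebras of
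Clifford modules. On the tensor product of two such modules,
conjugation by the $R$-matrix amounts to a linear change of the
Clifford generators. This gives a product formula from which both the
kernel and its group law are read off.
\end{abstract}

\section*{Introduction}

Wall's group $BW(k)$ of $\Ent_2$-graded central simple algebras
\cite{wall} is a basic example of the Brauer group $BM(k,H,R)$ that
Caenepeel, Van Oystaeyen and Zhang attached to a quasi-triangular Hopf
algebra \cite{CVZ}, \cite{CVZ2}. It corresponds to $E(0)=k\Ent_2$, the
first member of a family of Hopf algebras $E(n)$. The next member is
Sweedler's Hopf algebra, whose Brauer groups were determined in
\cite{VZ3} and \cite{gio}. \par\medskip

Carnovale and Cuadra treated the whole family in \cite{CC}. The
quasi-triangular structures $R_M$ on $E(n)$ are indexed by
$n\times n$ matrices, and twisting reduces the problem to
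skew-symmetric $M$. Suppose that $M$ vanishes outside its upper left
block $M'$ of order $n-r$. Their main theorem says that restriction
from $BM(k,E(n),R_M)$ to $BM(k,E(n-r),R_{M'})$ is a split surjection,
and that its kernel is a group of symmetric matrices under the law
$$L\oplus N=L+N+2LMN-2NML.$$
They deduce that $BM(k,E(n),R)\cong BW(k)\times Sym_n(k)$ for
triangular $R$, and they obtain a semidirect product decomposition for
general $R$ \cite[Theorems 4.3--4.5]{CC}. \par\medskip

The proof in \cite{CC} uses the self-duality of $E(n)$, the
classification of its cleft extensions, lazy cocycles, and the
Skolem-Noether theorem for Hopf actions. Brauer invariance of the
matrix $L$, its behaviour under products, and associativity of $\oplus$
are three separate calculations. The triangular case was later placed
in wider settings by Carnovale \cite{super}, for modified supergroup
algebras, and by Cuadra and Femi\'c \cite{CF}, through Galois objects
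and a braided version of Beattie's exact sequence. We know of no other
proof of the non-triangular case. \par\medskip

In this paper we prove these results (Theorems \ref{main}, \ref{direct}
and \ref{semi}) with none of those tools. We work with graded spaces
$P$ carrying odd operators such that $w_iw_j+w_jw_i=2l_{ij}$, and we
compute on these spaces instead of inside a braided product of
algebras. Let $(P,w)$ and $(Q,v)$ be two of them, with matrices $L$ and
$N$, that give classes in the kernel. Proposition \ref{product} shows
that $End(P)\#End(Q)$ comes from $P\otimes Q$ with the operators
$$w+gv,\qquad g=I+2LM.$$
Their matrix is $L+gNg^t$, which is $L\oplus N$. This formula replaces
all three calculations. \par\medskip

The restriction map and the invariant $L$ are taken from \cite{CC},
which extends \cite{VZ3}. Simplifying $R$ by a twist is the strategy of
\cite{gio} and \cite{CC}. The graded language and twists of exponential
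type are familiar from \cite{AEG}. That an odd derivation is inner as
soon as the grading is inner has been observed before, see
\cite[Section 5]{Renda}. Our contribution is Proposition \ref{product}
and the short argument built on it. Besides linear algebra, we quote
only the general construction of $BM$ and the list of quasi-triangular
structures on $E(n)$, both recalled in Section \ref{prelim}. Section
\ref{twist} reduces the problem to skew-symmetric matrices, Section
\ref{actions} proves the product formula, and Section \ref{groups}
derives the theorems.

\section{Notation and preliminaries}\label{prelim}

We fix a field $k$ with ${\rm char}\,k\neq2$. All modules and algebras
are finite dimensional over $k$, and $Sym_n(k)$ is the additive group
of symmetric matrices of order $n$. Graded means $\Ent_2$-graded, $|a|$
is the degree of a homogeneous element, and
$[a,b]=ab-(-1)^{|a||b|}ba$. An {\it odd derivation} of a graded algebra
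is an odd linear map $d$ with $d(ab)=d(a)b+(-1)^{|a|}a\,d(b)$.

\subsection{The group $BM(k,H,R)$}

Our references are \cite{CVZ}, \cite{CVZ2} and \cite{VZ}. Let $H$ be a
finite dimensional Hopf algebra with antipode $S$ and quasi-triangular
structure $R=\sum R^{(1)}\otimes R^{(2)}$. The category of $H$-modules
has the braiding
$\psi_{X,Y}(x\otimes y)=\sum R^{(2)}y\otimes R^{(1)}x$. For module
algebras $A$ and $B$, the module algebra $A\#B$ is $A\otimes B$ with
product $(a\#b)(a_1\#b_1)=a\,\psi(b\otimes a_1)\,b_1$. A nonzero module
algebra $A$ is {\it Azumaya} if the two maps $A\otimes A\to End(A)$
sending $a\otimes b$ to
$$z\mapsto\sum a(R^{(2)}\cdot z)(R^{(1)}\cdot b)\quad\mbox{and}\quad
z\mapsto\sum (R^{(2)}\cdot a)(R^{(1)}\cdot z)b$$
are bijective. An example is $End(U)$, for a nonzero $H$-module $U$,
with the action $h\cdot a=\sum h_{(1)}aS(h_{(2)})$. The group
$BM(k,H,R)$ consists of the Azumaya algebras under $\#$, where
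$[A]=[B]$ means that $A\#End(U)\cong B\#End(V)$ for some nonzero
$H$-modules $U,V$. It depends only on the $k$-linear braided monoidal
category of $H$-modules. It is abelian if $R$ is triangular, that is,
if $\psi^2=\id$.

The following isomorphism belongs to the construction of $BM$. We
include a proof because we need its explicit form.

\begin{lemma}\label{standard}
For nonzero $H$-modules $P,Q$ there is an algebra isomorphism
$\Phi\colon End(P)\#End(Q)\to End(P\otimes Q)$ such that
$$\Phi(a\#1)=a\otimes1,\qquad
\Phi(1\#b)=\psi_{Q,P}\,(b\otimes1)\,\psi_{Q,P}^{-1}.$$
\end{lemma}
\pf Put $\Phi(a\#b)=\sum aR^{(2)}\otimes(R^{(1)}\cdot b)$, so that
$\Phi(a\#b)=(a\otimes1)\Phi(1\#b)$. The axiom
$(\Delta\otimes\id)R=R_{13}R_{23}$ gives
$\Phi(1\#b)\psi_{Q,P}=\psi_{Q,P}(b\otimes1)$. Hence $\Phi$ is
multiplicative on each factor. The axiom
$(\id\otimes\Delta)R=R_{13}R_{12}$ and the identity
$ha=\sum(h_{(1)}\cdot a)h_{(2)}$ give
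$\Phi(1\#b)\Phi(a\#1)=\Phi((1\#b)(a\#1))$. By the same axiom,
$a\otimes b\mapsto\sum aS(R^{(2)})\#(R^{(1)}\cdot b)$ is inverse to
$\Phi$. \qed

\subsection{The Hopf algebras $E(n)$ in graded terms}

The algebra $E(n)$ has generators $c,x_1,\ldots,x_n$ subject to
$c^2=1$, $cx_i=-x_ic$ and $x_ix_j=-x_jx_i$ for all $i,j$. The element
$c$ is grouplike and $\Delta(x_i)=1\otimes x_i+x_i\otimes c$. We use
the generators $d_i=cx_i$, for which
$\Delta(d_i)=d_i\otimes1+c\otimes d_i$ and $S(d_i)=-cd_i$.

An $E(n)$-module is thus a space graded by the eigenvalues of $c$, with
odd operators satisfying $[d_i,d_j]=0$ for all $i,j$. A module algebra
is a graded algebra on which these operators are odd derivations. For a
module $U$, the algebra $End(U)$ has its natural grading and
$d_i\cdot a=[d_i,a]$.

For homogeneous operators $a$ on $X$ and $b$ on $Y$ we write
$$a'=a\otimes1,\qquad b''=c^{|b|}\otimes b$$
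on $X\otimes Y$. Both assignments are algebra maps, $[a',b'']=0$, and
$d_i$ acts on $X\otimes Y$ as $d_i'+d_i''$. The graded flip
$s(x\otimes y)=(-1)^{|x||y|}y\otimes x$ satisfies $sa'=a''s$ and
$sb''=b's$. It is the braiding of
$R_0=\frac12(1\otimes1+c\otimes1+1\otimes c-c\otimes c)$, and
$BM(k,E(0),R_0)$ is the Brauer-Wall group $BW(k)$.

By \cite{PVO}, the quasi-triangular structures on $E(n)$ are exactly
the elements
$$R_M=R_0\sum_{|I|=|J|}(-1)^{|I|(|I|-1)/2}\det(M_{I,J})\;
x_I\otimes c^{|I|}x_J$$
for $M=(m_{ij})\in M_n(k)$, in the parametrization used in \cite{CC}.
Here $I,J$ are subsets of $\{1,\ldots,n\}$, $M_{I,J}$ is the
corresponding submatrix, and $x_I$ is the product of the $x_i$,
$i\in I$, in increasing order. The elements
$x_i\otimes cx_j=d_j''d_i'$ commute and have square zero, and the sum
above is the expansion of
$$e(M)=\prod_{i,j}(1+m_{ij}\,d_j''d_i').$$
Indeed, in a term with its $x_i$ in increasing order, moving the $c$'s
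to the left gives the displayed sign, and ordering the $x_j$ gives the
sign in the determinant. So the braiding of $R_M$ is $\psi_M=s\,e(M)$.
From the product form we get
\begin{equation}\label{rules}
e(M)e(C)=e(M+C),\qquad s\,e(M)=e(-M^t)\,s.
\end{equation}
In particular $\psi_M^2=e(M-M^t)$, so $R_M$ is triangular exactly when
$M$ is symmetric.

\section{Twisting the braiding}\label{twist}

\begin{proposition}\label{normal}
Up to isomorphism, $BM(k,E(n),R_M)$ depends only on the congruence
class of the skew-symmetric matrix $\frac12(M-M^t)$.
\end{proposition}
\pf If $z^2=0$ and $z$ anticommutes with $y_1$ and $y_2$, then
\begin{equation}\label{split}
1+z(y_1+y_2)=(1+zy_1)(1+zy_2),
\end{equation}
and likewise with $z$ on the right.

Let $C=(\gamma_{ij})\in M_n(k)$. The operator $e(C)$ is even and
commutes with all $d_i'$ and $d_i''$. It is therefore a natural
automorphism $e_{X,Y}$ of the module $X\otimes Y$, equal to the
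identity if $X$ or $Y$ is the unit object. On $X\otimes Y\otimes Z$ put
$$d_i^{(1)}=d_i\otimes1\otimes1,\quad
d_i^{(2)}=c\otimes d_i\otimes1,\quad
d_i^{(3)}=c\otimes c\otimes d_i,$$
and $e_{pq}=\prod_{i,j}(1+\gamma_{ij}d_j^{(q)}d_i^{(p)})$. The $e_{pq}$
commute, and (\ref{split}) gives
$$e_{X\otimes Y,Z}\,(e_{X,Y}\otimes1)=e_{12}e_{13}e_{23}
=e_{X,Y\otimes Z}\,(1\otimes e_{Y,Z}).$$
So $e(C)$ is a monoidal structure on the identity functor. By
(\ref{rules}),
$$e(C)^{-1}\,\psi_M\,e(C)=\psi_{M+C+C^t}.$$
Hence $M$ and $M+C+C^t$ define equivalent braided categories. The
choice $C=-\frac12M$ replaces $M$ by $\frac12(M-M^t)$.

Finally, for $G=(g_{ij})\in GL_n(k)$, the Hopf automorphism
$c\mapsto c$, $d_i\mapsto\sum_jg_{ij}d_j$ carries $R_M$ to $R_{G^tMG}$,
again by (\ref{split}). \qed

\section{$E(n)$-actions on endomorphism algebras}\label{actions}

\begin{definition}
Let $L=(l_{ij})\in Sym_n(k)$. A {\em Clifford module with matrix $L$}
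is a nonzero graded space $P$ with odd operators $w_1,\ldots,w_n$ such
that $[w_i,w_j]=2l_{ij}$ for all $i,j$.
\end{definition}

The Clifford modules with matrix $0$ are the nonzero $E(n)$-modules.
Every symmetric matrix occurs. Indeed, on the exterior algebra in
$\xi_1,\ldots,\xi_n$, let $\partial_j$ be the odd derivation with
$\partial_j(\xi_i)=\delta_{ij}$, let $\xi_i$ act by left
multiplication, and take
\begin{equation}\label{model}
w_i=\xi_i+\sum_jl_{ij}\partial_j.
\end{equation}

\begin{lemma}\label{inner}
Let $P$ be a nonzero graded space. Every odd derivation of $End(P)$ is
$[w,-]$ for a unique odd $w$. The rule $d_i\cdot a=[w_i,a]$ gives a
bijection between Clifford module structures on $P$ and $E(n)$-module
algebra structures on $End(P)$ that induce its natural grading.
\end{lemma}
\pf Let $u\in End(P)$ be the parity operator, so that $u^2=1$ and
$ua=(-1)^{|a|}au$. Applying an odd derivation $d$ to the last identity
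gives
$$d(u)a+u\,d(a)=-u\,d(a)+a\,d(u).$$
Hence $d(a)=[w,a]$ with $w=-\frac12u\,d(u)$. This $w$ is unique,
because $[w,u]=-2uw$ for every odd $w$. For odd $w_i,w_j$ we have
$$[w_i,[w_j,a]]+[w_j,[w_i,a]]=[[w_i,w_j],a].$$
So the two derivations anticommute exactly when the even operator
$[w_i,w_j]$ is central, that is, a scalar. \qed

We always give $End(P)$ this structure. By uniqueness of the $w_i$,
{\it the matrix of $P$ depends only on the isomorphism class of the
module algebra $End(P)$.}\par\medskip

Now fix $0\le r\le n$ and put $\nu=n-r$. Let $M\in M_n(k)$ be
skew-symmetric and zero outside its upper left $\nu\times\nu$ block
$M'$. Then $R_M=R_{M'}$ lies in $E(\nu)\otimes E(\nu)$. Following
\cite{CC}, let $\sym$ be the set of symmetric $n\times n$ matrices
whose upper left $\nu\times\nu$ block is zero, and put
$$L\oplus N=L+N+2LMN-2NML.$$
If we write
$L=\left(\begin{smallmatrix}0&L_1\\L_1^t&L_2\end{smallmatrix}\right)$
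as a pair $(L_1,L_2)$, then
\begin{equation}\label{blocks}
L\oplus N=(L_1+N_1,\;L_2+N_2+2L_1^tM'N_1-2N_1^tM'L_1),
\end{equation}
so $\oplus$ is an operation on $\sym$.

A Clifford module $P$ with matrix in $\sym$ is an $E(\nu)$-module via
$d_i\mapsto w_i$ for $i\le\nu$. The restriction of $End(P)$ to $E(\nu)$
is the usual endomorphism algebra of this module.

\begin{proposition}\label{product}
Let $(P,w_i)$ and $(Q,v_i)$ be Clifford modules with matrices
$L,N\in\sym$, and let $g=I+2LM$. The operators
$$W_i=w_i'+\sum_jg_{ij}v_j''$$
make $P\otimes Q$ a Clifford module with matrix $L\oplus N$, and for
the braiding $\psi_M$ we have
$$End(P)\#End(Q)\cong End(P\otimes Q)$$
as $E(n)$-module algebras.
\end{proposition}
\pf We drop the primes from $w_i'$ and $v_i''$ and arrange these
operators in columns $w$ and $v$, so that $W=w+gv$. Since
$[w_i,v_j]=0$, the matrix of $W$ is $L+gNg^t$. This equals
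$L\oplus N$, because $g^t=I-2ML$ and $MNM=0$.

Apply Lemma \ref{standard} to the $E(\nu)$-modules $P$ and $Q$. As $M$
is skew-symmetric, (\ref{rules}) gives $\psi_{Q,P}=Ts$, where
$$T=\prod_{p,q\le\nu}(1+m_{pq}v_qw_p).$$
We obtain an isomorphism of graded algebras $\Phi$ with
$\Phi(a\#1)=a'$ and $\Phi(1\#b)=Tb''T^{-1}$. It remains to see that
$\Phi$ carries $d_i$ to $[W_i,-]$.

Write $N=(n_{ij})$. For $t=v_qw_p$ with $p,q\le\nu$ we have
$$[w_i,t]=-2l_{ip}v_q,\qquad [v_i,t]=2n_{iq}w_p.$$
The operators $w_p,v_q$ with $p,q\le\nu$ anticommute and have square
zero. So if $y$ is any $w_i$ or $v_i$, then $[y,t]$ commutes with every
factor of $T$, and $tyt=t[y,t]=0$. Conjugation by the factor
$1+m_{pq}t$ therefore just adds $m_{pq}[y,t]$ to $y$. Summing over
$p,q$ gives
$$T^{-1}wT=w-2LMv,\qquad T^{-1}vT=v-2NMw.$$
By the choice of $g$, it follows that
$$T^{-1}WT=v+(I-2gNM)w.$$
Thus $W_i-w_i$ is a linear combination of the $v_j$, and
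$T^{-1}W_iT-v_i$ is a linear combination of the $w_j$. Since
$[v_j,a']=0$ and $[w_j,b'']=0$, we get
$$[W_i,a']=(d_i\cdot a)',\qquad
[W_i,Tb''T^{-1}]=T(d_i\cdot b)''T^{-1}.$$
The odd derivations $[W_i,-]$ and $\Phi d_i\Phi^{-1}$ agree on
generators, so they are equal. \qed

\section{The groups $BM(k,E(n),R)$}\label{groups}

\begin{theorem}\label{main}
Let $0\le r\le n$, and let $M\in M_n(k)$ be skew-symmetric and zero
outside its upper left block $M'$ of order $n-r$. Then $(\sym,\oplus)$
is a group, and restriction gives a split exact sequence
$$1\to\sym\to BM(k,E(n),R_M)\to BM(k,E(n-r),R_{M'})\to1.$$
The group $\sym$ has a central subgroup $(Sym_r(k),+)$ with quotient
$(M_{n-r,r}(k),+)$.
\end{theorem}
\pf Put $\nu=n-r$. The inclusion $E(\nu)\to E(n)$ and the projection
$E(n)\to E(\nu)$ that kills $x_i$ for $i>\nu$ are Hopf maps preserving
the $R$-matrix. Pulling back along either leaves the braided products
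and the two maps in the Azumaya condition unchanged. So they induce
homomorphisms of Brauer groups, restriction and inflation, and
inflation is a section of restriction. Let $K$ be the kernel of
restriction.

We claim that $K$ consists of the classes $[End(P)]$, where $P$ is a
Clifford module with matrix in $\sym$. Such an algebra restricts to the
endomorphism algebra of an $E(\nu)$-module, so it is Azumaya and its
class lies in $K$. Conversely, let $[A]\in K$. Then
$A\#End(U)\cong End(P)$ as $E(\nu)$-module algebras, for some nonzero
$E(\nu)$-modules $U,P$. After inflating $U$ to $E(n)$, the left side is
an $E(n)$-module algebra representing $[A]$. Transport its action to
$End(P)$. By Lemma \ref{inner} it comes from a Clifford module
structure on $P$, and by uniqueness $w_i$ is the given operator $d_i$
for $i\le\nu$. Hence $l_{ij}=0$ for $i,j\le\nu$, which proves the
claim.

Define $\chi\colon K\to\sym$ by sending $[End(P)]$ to the matrix of
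$P$. To see that this is well defined, let $P,Q$ have matrices $L,N$
and suppose that $End(P)\#End(U)\cong End(Q)\#End(V)$ for nonzero
$E(n)$-modules $U,V$. These have matrix $0$, so Proposition
\ref{product} and Lemma \ref{inner} give $L\oplus0=N\oplus0$, that is,
$L=N$. By the same proposition, $\chi$ takes products to $\oplus$. By
(\ref{model}), $\chi$ is onto. Therefore $(\sym,\oplus)$ is a group,
with unit $0$, and $\chi$ is a homomorphism. If $P$ has matrix $0$,
then it is an $E(n)$-module and $[End(P)]=1$. So $\chi$ is an
isomorphism.

Finally, (\ref{blocks}) shows that $L\mapsto L_1$ is a homomorphism
onto $(M_{n-r,r}(k),+)$, whose kernel is central and isomorphic to
$(Sym_r(k),+)$. \qed

\begin{theorem}\label{direct}
For every triangular structure $R$ on $E(n)$,
$$BM(k,E(n),R)\cong BW(k)\times Sym_n(k).$$
\end{theorem}
\pf We have $R=R_M$ with $M$ symmetric, so by Proposition \ref{normal}
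we may take $M=0$. Theorem \ref{main} with $r=n$ gives a split exact
sequence with kernel $(Sym_n(k),+)$ and quotient $BW(k)$. Its middle
term is abelian. \qed

\begin{theorem}\label{semi}
Let $M\in M_n(k)$ be arbitrary and let $2l$ be the rank of $M-M^t$. Put
$J_l'=\left(\begin{smallmatrix}0&I_l\\-I_l&0\end{smallmatrix}\right)$
and
$J_l=\left(\begin{smallmatrix}J_l'&0\\0&0\end{smallmatrix}\right)
\in M_n(k)$. Then
$$BM(k,E(n),R_M)\cong
Sym_{J_l,n,n-2l}(k)\rtimes BM(k,E(2l),R_{J_l'}).$$
\end{theorem}
\pf A skew-symmetric matrix of rank $2l$ is congruent to $J_l$, so by
Proposition \ref{normal} we may take $M=J_l$. The statement is then
Theorem \ref{main} with $r=n-2l$. \qed

\end{document}
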